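\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Slip}{Slip}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fsl}{\mathfrak{sl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
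\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Cubic forms beyond the cactus barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cubic form in $m$ variables has cactus rank at most $2m$, so the standard methods cannot certify a larger border rank. We pass this barrier for the cubic $\tr(X^3)$ on $n\times n$ matrices, whose border rank governs the exponent of matrix multiplication. We show that its border rank is at least $\frac{17}{8}n^2-O(n^{3/2})$, and we obtain the same bound for the structure tensor of $\fsl_n$. We then give a spectral criterion for a tensor in $\CC^m\otimes\CC^m\otimes\CC^m$ to have border rank at least $3m-o(m)$. We apply it to an explicit cubic defined by Legendre symbols, which exceeds the barrier by the factor $\frac32-o(1)$.
\end{abstract}

\section{Introduction}

This paper concerns lower bounds for border rank. A point has border rank at most $r$ with respect to a projective variety if it lies on the $r$-th secant variety. For the Veronese variety of cubics this means that a form is a limit of sums of $r$ cubes of linear forms. For the Segre variety it means that a tensor is a limit of sums of $r$ tensors of rank one. A general cubic in $m$ variables has border rank about $m^2/6$, but the bounds known for explicit cubics are far smaller.

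One reason is geometric. If spans of $r$ points are replaced by spans of arbitrary schemes of length $r$, one obtains cactus rank and cactus varieties. Equations of secant varieties that come from ranks of matrices of linear forms also vanish on cactus varieties \cite{Gal17}, \cite{Buc26}; see also \cite{EGOW18}. By \cite{BR13}, every cubic in $m$ variables has cactus rank at most $2m$. Such equations therefore never prove that a cubic has border rank greater than $2m$. This is the \emph{cactus barrier}.

Border apolarity \cite{BB21} offers a way past it. It describes secant varieties through the component $\Slip$ of a multigraded Hilbert scheme which consists of limits of ideals of points. Its weak form, which ignores membership in $\Slip$, is again subject to a cactus barrier \cite{BB26}. One therefore needs properties that distinguish the ideals in $\Slip$. Ma\'ndziuk developed several necessary conditions for this purpose in \cite{Man23}, and he obtained border rank bounds beyond weak border apolarity in \cite{Man26}. The survey in \cite[\S1.6]{Buc26} lists two results that break the cactus barrier, \cite{GMR23} and \cite{DM26}. They separate secant varieties from cactus varieties in particular cases. We are not aware of an earlier explicit sequence of cubics whose border rank is known to exceed the barrier by a constant factor.

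We give two such sequences. The first is the polynomial version of matrix multiplication. The only property of $\Slip$ that we use is that each of its ideals contains a product of two limits of ideals of points, whose degrees add up to its own.

\subsection{Notation}

We work over $\CC$. A tensor is a trilinear form $T$ on $A\times B\times C$, and $\br(T)$ is its border rank. For $a\in A$ the \emph{slice} $T(a)$ is the induced map $B\to C^*$. The tensor is \emph{$A$-concise} if $a\mapsto T(a)$ is injective. For a subspace $A'\subseteq A$ we write $T|_{A'}$ for the restriction to $A'\times B\times C$.

A cubic form $F$ determines a symmetric trilinear form, and $\br(F)$ denotes the border rank of this tensor. The border Waring rank of $F$ is at least $\br(F)$, so our bounds hold for both notions.

Let $\mathbb X=\PP(A^*)\times\PP(B^*)\times\PP(C^*)$, with $\ZZ^3$-graded Cox ring $S=\Sym(A\oplus B\oplus C)$. As in \cite{Man23}, we put $h_{r,\mathbb X}(\mathbf u)=\min\{r,\dim S_{\mathbf u}\}$. The projective scheme $\Hilb_S^{h_{r,\mathbb X}}$ parametrizes homogeneous ideals whose quotients have this Hilbert function, and $\Slip_{r,\mathbb X}$ is the closure in it of the set of ideals of $r$ distinct points.

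The symbol $\|\cdot\|_s$ denotes the Schatten $s$-norm of a matrix, that is, the $\ell^s$-norm of its singular values. The operator norm is $\|\cdot\|$.

\subsection{Main results}

Chiantini, Hauenstein, Ikenmeyer, Landsberg and Ottaviani \cite[Thm.~1.1]{CHILO18} showed that the exponent of matrix multiplication is also the exponent of the border Waring rank of the cubic $\tr(X^3)$ on $\Mat_n$. The cactus barrier for this cubic is $2n^2$. The following example indicates why it can be passed.

\begin{example}\label{ex:rows}
Restricting the first factor of a tensor to a suitable subspace of codimension $k$ lowers the border rank by at least $k$ (Proposition~\ref{prop:substitution}). We cannot choose the subspace. Suppose that it consists of the matrices whose last $j$ rows vanish, so that $k=jn$.

For the ordinary product $XY$, the space of outputs loses $jn$ dimensions. Koszul flattenings in the first factor then give at most $2n^2-jn$, and nothing is gained. For the product $XY+YX$ the subspace contains $X=\operatorname{diag}(1,\dots,1,0,\dots,0)$, whose slice has corank only $j^2$. This suggests the bound $jn+2(n^2-j^2)$, which equals $\frac{17}{8}n^2$ for $j=n/4$.
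\end{example}

Our first result confirms this prediction.

\begin{theorem}\label{thm:mm}
Let $n\geq2$ and let $\alpha,\beta$ be nonzero complex numbers. The tensor
\[
T_{\alpha,\beta}(X,Y,Z)=\alpha\tr(XYZ)+\beta\tr(YXZ)
\]
on $\Mat_n\times\Mat_n\times\Mat_n$ satisfies
\[
\br(T_{\alpha,\beta})\geq\tfrac{17}{8}n^2-8n^{3/2}-15n.
\]
In particular, this bound holds for the cubic $\tr(X^3)$ and for the structure tensor of the Lie algebra $\fsl_n$.
\end{theorem}

The proof uses invariance under conjugation. Our second result requires no symmetry group. We describe a tensor on $\CC^m\times\CC^m\times\CC^m$ by its slices $T_1,\dots,T_m\in\Mat_m$.

\begin{definition}\label{def:balanced}
The tensor $T$ is \emph{balanced} if
\[
\tr(T_a^*T_{a'})=\delta_{aa'}\qquad\text{and}\qquad\sum_aT_a^*T_a=\sum_aT_aT_a^*=\Id.
\]
For such a tensor define linear maps $\Phi,\Phi'\colon\Mat_m\to\Mat_m$ by
\[
\Phi(U)=\sum_{a,a'}U_{aa'}T_a^*T_{a'},\qquad\Phi'(U)=\sum_{a,a'}U_{aa'}T_aT_{a'}^*.
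\]
We denote by $\lambda(T)$ the least $\lambda\geq0$ such that $\|\Phi(U)\|_2$ and $\|\Phi'(U)\|_2$ are at most $\lambda\|U\|_2$ for every traceless $U$.
\end{definition}

Thus $\lambda(T)$ is a singular value of an $m^2\times m^2$ matrix. It is small when $\Phi$ and $\Phi'$ are good quantum expanders. The diagonal tensor, which has rank $m$, is balanced with $\lambda=1$.

\begin{theorem}\label{thm:spectral}
Let $m\geq2$ and let $T$ be a balanced tensor on $\CC^m\times\CC^m\times\CC^m$. For every positive integer $d$ we have
\[
\br(T)\geq\Bigl(3-\frac3d-(5d)^{4d}\sqrt{\lambda(T)}\Bigr)m-1.
\]
In particular, if $m\to\infty$ and $\lambda(T)\to0$, then $\br(T)\geq3m-o(m)$.
\end{theorem}

The criterion applies to symmetric tensors. Let $p\equiv2\pmod3$ be an odd prime and let $\chi$ be the Legendre symbol modulo $p$. The form $x^2+xy+y^2$ vanishes on $\FF_p^2$ only at the origin. Put $\sigma(0,0)=1$ and $\sigma(x,y)=\chi(x^2+xy+y^2)$ otherwise.

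\begin{theorem}\label{thm:legendre}
The cubic form
\[
F_p=\sum_{x,y\in\FF_p}\sigma(x,y)\,t_x\,t_y\,t_{-x-y}
\]
in the $p$ variables $t_x$ satisfies
\[
\br(F_p)\geq3p-O\Bigl(\frac{p\log\log p}{\log p}\Bigr).
\]
\end{theorem}

The cactus rank of $F_p$ is at most $2p$. Taking the largest admissible $p\leq m$, we get for every large $m$ a cubic in $m$ variables of border rank at least $3m-o(m)$. Its coefficients are bounded integers and can be listed in polynomial time.

\subsection{Scope of the results}

\subsubsection{Earlier work}
The combination of border substitution with Koszul flattenings is due to Landsberg and Micha\l ek. They used it to prove the bound $2n^2-\lceil\log_2n\rceil-1$ for ordinary matrix multiplication \cite{LM18}, improving on \cite{LO15}, and to construct explicit tensors of border rank at least $2.02m$ \cite{LM25}. With the same strategy Lovitz \cite{Lov26} recently constructed tensors of border rank at least $3m-o(m)$. Those tensors are not symmetric. The associated cubics have $3m$ variables, so these bounds remain below the barrier for cubics. Lovitz also proved that linear flattenings cannot certify border rank above $2m-1$, so Theorem~\ref{thm:mm} is out of their reach for $\fsl_n$ as well.

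For small $n$, bounds for $\tr(X^3)$ and for $\fsl_n$ are given in \cite{CHILO18} and \cite{Bar21}. Dvir \cite{Dvi25} used dimension expanders to obtain the bound $(2-\eps)m$ with a constant number of slices.

We follow the strategy of Landsberg and Micha\l ek. What is new are the estimates for the restricted tensors, Propositions~\ref{prop:mm_restricted} and~\ref{prop:all_subspaces}. The second one holds for all subspaces at once and is proved by computing the limiting spectrum of the Koszul flattening. The idea of showing that crossing pairings are negligible in a moment expansion comes from free probability; compare \cite{Tro18} and \cite{BBvH23}.

\subsubsection{Limitations}
Our bounds are linear in the dimension. Theorem~\ref{thm:mm} needs $\alpha\beta\neq0$, so it does not improve the bound for ordinary matrix multiplication. The barrier that we pass is the one for cubic forms. We do not reach the bound $6m-4$ for the cactus rank of arbitrary tensors \cite{Buc26}, and for such tensors Theorem~\ref{thm:spectral} gives the same leading constant as \cite{Lov26}.

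\section{Splitting a limit of ideals of points}

The results of this section are essentially known. We include the short proofs, which show where smoothability is used.

\subsection{Residual ideals}

We use the border apolarity lemma \cite[Thm.~3.15]{BB21}: a tensor $T$ has border rank at most $r$ if and only if there is $[I]\in\Slip_{r,\mathbb X}$ such that $T$ vanishes on $I_{(1,1,1)}\subseteq A\otimes B\otimes C$.

\begin{lemma}\label{lem:split}
Let $0<k<r$. For every $[I]\in\Slip_{r,\mathbb X}$ there are $[J]\in\Slip_{k,\mathbb X}$ and $[K]\in\Slip_{r-k,\mathbb X}$ with $JK\subseteq I$.
\end{lemma}
\begin{proof}
The triples with $JK\subseteq I$ form a closed subset of $\Slip_{r,\mathbb X}\times\Slip_{k,\mathbb X}\times\Slip_{r-k,\mathbb X}$. Its image in $\Slip_{r,\mathbb X}$ is closed. The image contains the ideal of a general $r$-tuple of points, since we may take for $J$ and $K$ the ideals of the first $k$ and the last $r-k$ points. Such ideals are dense in $\Slip_{r,\mathbb X}$, because the ideal depends algebraically on a tuple in general position \cite[Prop.~A.2]{Man23}.
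\end{proof}

We deduce the border substitution method of \cite{LM18}, \cite{LM25}.

\begin{proposition}\label{prop:substitution}
Let $T$ be an $A$-concise tensor. Let $G$ be a connected solvable linear algebraic group, possibly trivial, which acts linearly on $A$, $B$, $C$ and preserves $T$. For every $0\leq k<\dim A$ there is a $G$-stable subspace $A'\subseteq A$ of codimension $k$ with
\[
\br(T)\geq k+\br(T|_{A'}).
\]
\end{proposition}
\begin{proof}
We may assume that $k>0$. Let $r=\br(T)$, so that $r\geq\dim A>k$. Consider the triples $([I],[J],[K])$ as in Lemma~\ref{lem:split} for which $T$ vanishes on $I_{(1,1,1)}$. They form a nonempty projective set with an action of $G$. By the Borel fixed point theorem we may choose a fixed triple.

The subspace $A'=J_{(1,0,0)}$ is $G$-stable and has codimension $k$. Since $A'\cdot K_{(0,1,1)}\subseteq I_{(1,1,1)}$, all slices of $T|_{A'}$ lie in $K_{(0,1,1)}^\perp\subseteq B^*\otimes C^*$. As $[K]\in\Slip_{r-k,\mathbb X}$, this space is a limit of spaces spanned by $r-k$ bilinear forms of rank one. Therefore $T|_{A'}$ is a limit of tensors of rank at most $r-k$.
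\end{proof}

\begin{remark}
Subschemes and residual schemes exist for arbitrary finite Gorenstein schemes too. The step that fails for them is the last one. The residual scheme need not be smoothable, and its length need not bound the border rank of a space of slices contained in its span.
\end{remark}

\subsection{Koszul flattenings}

Let $\Lambda=\bigoplus_j\Lambda^j$ be the exterior algebra of $\CC^k$ and let $\theta_i$ be exterior multiplication by the $i$-th basis vector. The following is the bound of Landsberg and Ottaviani \cite{LO15}.

\begin{lemma}\label{lem:koszul}
For $a_1,\dots,a_k\in A$ let $\Xi=\sum_i\theta_i\otimes T(a_i)\colon\Lambda\otimes B\to\Lambda\otimes C^*$. Then
\[
\rk\bigl(\Xi|_{\Lambda^j\otimes B}\bigr)\leq\binom{k-1}{j}\br(T)\qquad\text{and}\qquad\rk\Xi\leq2^{k-1}\br(T).
\]
\end{lemma}
\begin{proof}
Exterior multiplication by a nonzero vector has rank $\binom{k-1}{j}$ on $\Lambda^j$. This proves the claim for tensors of rank one. The map $\Xi$ is linear in $T$, and matrix rank is subadditive and lower semicontinuous.
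\end{proof}

Tuples of matrices with an invertible Koszul flattening were found in \cite{LO15}. We need symmetric ones, and we take the argument from \cite[Lem.~3.1]{Lov26}.

\begin{lemma}\label{lem:invertible}
Let $q\geq1$ and $k=2q-1$. There are symmetric $X_1,\dots,X_k\in\Mat_q$ such that $\sum_i\theta_i\otimes X_i\colon\Lambda^{q-1}\otimes\CC^q\to\Lambda^q\otimes\CC^q$ is an isomorphism.
\end{lemma}
\begin{proof}
Choose $v_1,\dots,v_k\in\CC^q$ such that any $q$ of them are independent, and put $X_i=v_iv_i^{\mathsf T}$. Let $\sum_{|L|=q-1}e_L\otimes y_L$ be in the kernel. For every $q$-element set $L'$ we have $\sum_{i\in L'}\pm(v_i^{\mathsf T}y_{L'\setminus\{i\}})v_i=0$. Hence $v_i^{\mathsf T}y_L=0$ for the $q$ indices $i\notin L$, and so $y_L=0$. The source and the target have the same dimension.
\end{proof}

\section{Symmetrized matrix multiplication}

Fix $\alpha,\beta\neq0$ and let $T=T_{\alpha,\beta}$. Identifying $\Mat_n$ with its dual by the trace form, we have $T(X)(Y)=\alpha XY+\beta YX$. Let $G$ be the group of invertible upper triangular matrices. It acts by conjugation and preserves $T$.

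Let $A'\subseteq\fsl_n$ be a $G$-stable subspace of codimension $k$. It is stable under the diagonal torus, so it is spanned by diagonal matrices and matrix units $E_{ij}$. We call a pair $(i,j)$ with $i\neq j$ \emph{missing} if $E_{ij}\notin A'$. There are at most $k$ missing pairs. We denote by $u$ the number of missing pairs with $i<j$.

\begin{lemma}\label{lem:missing}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{it:miss1} If $(i,j)$ is missing and $i\leq i'<j'\leq j$, then $(i',j')$ is missing.
\item\label{it:miss2} We have $2u\leq(k/n+1/2)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $A'$ is stable under commutators with upper triangular matrices. Part~\ref{it:miss1} follows from $[E_{ii'},E_{i'j'}]=E_{ij'}$ and $[E_{ij'},E_{j'j}]=E_{ij}$.

Suppose that $a>b$ and $E_{ab}\in A'$. Then $H=[E_{ba},E_{ab}]=E_{bb}-E_{aa}$ lies in $A'$. If $i<j$ and $\{i,j\}$ meets $\{a,b\}$, then $[E_{ij},H]$ is a nonzero multiple of $E_{ij}$, so $(i,j)$ is not missing.

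Let $N$ be the set of indices that occur in a missing pair $(i,j)$ with $i<j$, and let $\nu=|N|$. By the previous paragraph, every pair $(a,b)$ with $a>b$ that meets $N$ is missing. Therefore
\[
k\geq u+\nu(n-\nu)+\binom\nu2\geq u+\nu n-\frac{\nu^2}{2}-\frac n2.
\]
We have $\sqrt{2u}\leq\nu\leq n$, and $x\mapsto xn-x^2/2$ increases on $[0,n]$. Hence $k\geq n\sqrt{2u}-n/2$, which gives part~\ref{it:miss2}.
\end{proof}

Fix $1\leq q\leq n$ and put $m=\lfloor n/q\rfloor$. Divide $\{1,\dots,qm\}$ into consecutive intervals $D_1,\dots,D_m$ of length $q$. We write $s\prec s'$ if $s<s'$ and $D_s\times D_{s'}$ contains no missing pair. A \emph{chain} is a sequence $s_1\prec s_2\prec\dots\prec s_g$. The greedy construction below goes back to Gerstenhaber \cite{Ger61}.

\begin{lemma}\label{lem:chains}
There is a partition of $\{1,\dots,m\}$ into chains $\mathcal C_1,\mathcal C_2,\dots$ such that
\[
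\sum_{e,f}\min\{|\mathcal C_e|,|\mathcal C_f|\}\leq5m+2u/q^2,
\]
where the sum is over all ordered pairs $(e,f)$.
\end{lemma}
\begin{proof}
Call $(s,s')$ \emph{bad} if $s<s'$ and $s\not\prec s'$. If $(s,s')$ is bad and $s'-s\geq3$, then all $q^2$ pairs in $D_{s+1}\times D_{s'-1}$ are missing by Lemma~\ref{lem:missing}\ref{it:miss1}. Hence there are at most $2m+u/q^2$ bad pairs.

We construct the chains one after another. Each chain starts at the smallest unused index. After an index $s$ it continues with the smallest unused $s'$ such that $s\prec s'$, and it ends if there is none.

Let $e<f$ and $s'\in\mathcal C_f$. The first element of $\mathcal C_e$ is smaller than $s'$. Let $s$ be the largest element of $\mathcal C_e$ smaller than $s'$. If $s\prec s'$, then $\mathcal C_e$ would continue after $s$ with an index at most $s'$, which is impossible. So $(s,s')$ is bad. Distinct choices of $(e,s')$ give distinct bad pairs, and therefore $\sum_{e<f}|\mathcal C_f|\leq2m+u/q^2$. The terms with $e=f$ contribute $m$ to the sum in the statement.
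\end{proof}

\begin{proposition}\label{prop:mm_restricted}
For every $1\leq q\leq n$ we have
\[
\br(T|_{A'})\geq2n^2-4u-14qn-n^2/q.
\]
\end{proposition}
\begin{proof}
Take the chains from Lemma~\ref{lem:chains} and let $\delta$ be the sum estimated there. We regard the upper left $qm\times qm$ corner of $\Mat_n$ as an $m\times m$ array of $q\times q$ blocks. For $X\in\Mat_q$ let $\widehat X$ have the block $X$ in position $(s,s')$ whenever $s'$ immediately follows $s$ in a chain, and zeros elsewhere. Then $\widehat X\in A'$.

Let $X_1,\dots,X_{2q-1}$ be as in Lemma~\ref{lem:invertible} and consider
\[
\Xi=\sum_i\theta_i\otimes T(\widehat X_i)\colon\Lambda^{q-1}\otimes\Mat_{qm}\to\Lambda^q\otimes\Mat_{qm}.
\]
Define $\mathcal L,\mathcal R\colon\Lambda^{q-1}\otimes\Mat_q\to\Lambda^q\otimes\Mat_q$ by
\[
\mathcal L(\eta\otimes Y)=\sum_i\theta_i\eta\otimes X_iY,\qquad
\mathcal R(\eta\otimes Y)=\sum_i\theta_i\eta\otimes YX_i.
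\]
The matrices $X_i$ are symmetric, so each of these maps is a direct sum of $q$ copies of the isomorphism from Lemma~\ref{lem:invertible}.

The map $\Xi$ is a direct sum over ordered pairs of chains, one for the block rows and one for the block columns. Fix two chains, of lengths $g$ and $h$. Write an element of the corresponding summand as $(\omega_{a,b})$, where $1\leq a\leq g$, $1\leq b\leq h$ and $\omega_{a,b}\in\Lambda^{q-1}\otimes\Mat_q$. It is in the kernel if and only if
\[
\alpha\,\mathcal L\omega_{a+1,b}+\beta\,\mathcal R\omega_{a,b-1}=0\qquad\text{for }1\leq a\leq g,\ 1\leq b\leq h,
\]
where terms with an index out of range are zero. Since $\alpha\mathcal L$ is injective, a solution is determined by the $h$ blocks of its first row. Since $\beta\mathcal R$ is injective, it is also determined by the $g$ blocks of its last column. Summing over all pairs of chains we obtain
\[
\rk\Xi\geq(m^2-\delta)\,q^2\binom{2q-1}{q-1}.
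\]
Lemma~\ref{lem:koszul} now gives
\[
\br(T|_{A'})\geq\Bigl(2-\frac1q\Bigr)q^2(m^2-\delta)\geq2q^2(m^2-\delta)-\frac{n^2}{q}.
\]
Finally, $q^2m^2\geq n^2-2qn$ and $q^2\delta\leq5qn+2u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mm}]
If $T(X)=0$, then evaluating at $Y=\Id$ shows that $X=0$ or $\alpha+\beta=0$. In the latter case $X$ is a scalar matrix. Hence $T|_{\fsl_n}$ is concise in the first factor.

Apply Proposition~\ref{prop:substitution} to $T|_{\fsl_n}$ with $k=\lfloor n^2/4\rfloor$. For the resulting subspace $A'$, Lemma~\ref{lem:missing}\ref{it:miss2} gives $4u\leq n^2/8+n/2+1/2$. Let $q=\lceil\sqrt n/4\rceil$, so that $14qn+n^2/q\leq\frac{15}{2}n^{3/2}+14n$. By Proposition~\ref{prop:mm_restricted},
\begin{align*}
\br(T)&\geq\frac{n^2-1}{4}+2n^2-\Bigl(\frac{n^2}{8}+\frac n2+\frac12\Bigr)-\frac{15}{2}n^{3/2}-14n\\
&\geq\frac{17}{8}n^2-8n^{3/2}-15n.
\end{align*}
The tensor $T_{1/2,1/2}$ is the symmetric trilinear form of $\tr(X^3)$. The tensor $T_{1,-1}$ vanishes when any argument is a scalar matrix, so it is the structure tensor of $\fsl_n$ extended by zero.
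\end{proof}

\section{Spectral criterion}

In this section $T$ is a balanced tensor with slices $T_1,\dots,T_m$, where $m\geq2$, and $\lambda=\lambda(T)$. We assume that $\lambda\leq1$, since otherwise there is nothing to prove. Replacing every $T_a$ by $T_a^*$ preserves these hypotheses and exchanges $\Phi$ with $\Phi'$.

The matrix of $\Phi$ has the entry $(T_a^*T_{a'})_{bb'}$ in row $(b,b')$ and column $(a,a')$. Let $\Gamma$ be the $m^2\times m^2$ matrix which has this entry in row $(a,b')$ and column $(b,a')$.

\begin{lemma}\label{lem:gamma}
We have $\|\Gamma\|_4^4\leq2m\lambda^2$.
\end{lemma}
\begin{proof}
Define $M_c\in\Mat_m$ by $(M_c)_{ba}=(T_a)_{cb}$. Then
\[
\Phi=\sum_c\overline{M_c}\otimes M_c\qquad\text{and}\qquad\Gamma=\sum_cM_c^*\otimes M_c.
\]
Put $Q(c,d,e,f)=\tr(M_c^*M_dM_e^*M_f)$. By the Cauchy--Schwarz inequality,
\[
\|\Gamma\|_4^4=\sum_{c,d,e,f}Q(d,e,f,c)\,Q(c,d,e,f)\leq\sum_{c,d,e,f}|Q(c,d,e,f)|^2=\|\Phi\|_4^4.
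\]
From $\sum_aT_aT_a^*=\Id$ we get $\tr(M_c^*M_d)=\delta_{cd}$, and so $\|\Phi\|_2^2=m$. The map $\Phi$ fixes $\Id$ and preserves traces. Thus one of its singular values is $1$, and the other $m^2-1$ are at most $\lambda$ and have squares adding up to $m-1$. It follows that $1\leq(m+1)\lambda^2$ and
\[
\|\Phi\|_4^4\leq1+(m-1)\lambda^2\leq2m\lambda^2.\qedhere
\]
\end{proof}

\subsection{Paired words}

Fix $1\leq k\leq m$. Put $\eps=k/m$ and $Y_a=\eps^{-1/2}T_a$ for $1\leq a\leq k$.

Consider a word in the letters $Y$ and $Y^*$, together with a partition of its positions into $l$ pairs, each containing one $Y$ and one $Y^*$. Give both letters of each pair a common index and sum over all indices in $\{1,\dots,k\}$. We call the resulting matrix a \emph{paired word with $l$ pairs}. An example is $\sum_{a,b}Y_aY_bY_a^*Y_b^*$. The next bound is familiar from proofs of the noncommutative Khintchine inequality; see \cite{Buch01}.

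\begin{lemma}\label{lem:word}
A paired word $W$ with $l$ pairs satisfies $\|W\|\leq\eps^{-l}$.
\end{lemma}
\begin{proof}
Define $V,V'\colon\CC^m\to\CC^m\otimes\CC^k$ by
\[
Vv=\sum_aY_av\otimes e_a,\qquad V'v=\sum_aY_a^*v\otimes e_a.
\]
Since $T$ is balanced, both maps have norm at most $\eps^{-1/2}$. Read the word from right to left. At the first letter of a pair apply $V$ or $V'$, according to whether the letter is $Y$ or $Y^*$. This creates a new tensor factor $\CC^k$. At the second letter apply the adjoint of the same map to $\CC^m$ and that factor. On all other factors act by the identity. This writes $W$ as a composition of $2l$ maps of norm at most $\eps^{-1/2}$.
\end{proof}

Let $\mathcal P_l$ be the set of the $l!$ pairings of $\{1,\dots,2l\}$ in which every pair contains an odd and an even number. A pairing is \emph{noncrossing} if it has no two pairs $\{i,j\}$, $\{i',j'\}$ with $i<i'<j<j'$. For $\pi\in\mathcal P_l$ let $W_\pi$ be the word $(Y^*Y)^l$ paired by $\pi$, and put $w(\pi)=\frac1m\tr W_\pi$. Let $w_0(\pi)$ be $1$ if $\pi$ is noncrossing and $0$ otherwise.

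\begin{lemma}\label{lem:pairings}
For every $\pi\in\mathcal P_l$ we have $|w(\pi)-w_0(\pi)|\leq2l\eps^{-l}\sqrt\lambda$.
\end{lemma}
\begin{proof}
We use induction on $l$, the case $l=0$ being clear. Choose a pair $\{i,j\}\in\pi$ with $i<j$ and $j-i$ minimal. By the symmetry between $T_a$ and $T_a^*$ it is enough to write out the estimates when the letter in position $i$ is $Y^*$.

\medskip\noindent\underline{Case 1: $j=i+1$}

Summing over the index of this pair gives the factor $H=\eps^{-1}\Phi(\Pi)$, where $\Pi$ is the projection onto the first $k$ coordinates. The matrix $\Pi-\eps\Id$ is traceless and $\|\Pi-\eps\Id\|_2\leq\sqrt m$. Therefore $\|H-\Id\|_2\leq\eps^{-1}\lambda\sqrt m$.

Let $\pi'\in\mathcal P_{l-1}$ be obtained by deleting the pair. Then $w_0(\pi')=w_0(\pi)$. By cyclicity of the trace, $w(\pi)-w(\pi')=\frac1m\tr((H-\Id)W)$ for a paired word $W$ with $l-1$ pairs. By Lemma~\ref{lem:word},
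\[
|w(\pi)-w(\pi')|\leq\tfrac1m\|H-\Id\|_2\|W\|_2\leq\eps^{-l}\lambda\leq\eps^{-l}\sqrt\lambda,
\]
and the claim follows by induction.

\medskip\noindent\underline{Case 2: $j>i+1$}

By minimality, the partner of $i+1$ lies outside $\{i,\dots,j\}$. In particular $w_0(\pi)=0$. Denote the indices in positions $i$ and $i+1$ by $a$ and $a'$. Rotate the word cyclically so that it starts at position $i$, and cut it after positions $i+1$ and $j$. This gives
\[
m\,w(\pi)=\sum_{a,a',\mathbf c}\tr\bigl(Y_a^*Y_{a'}\,W_1(a,\mathbf c)\,W_2(a',\mathbf c)\bigr).
\]
Here $W_1$ consists of the letters in positions $i+2,\dots,j$ and $W_2$ consists of the remaining ones. The tuple $\mathbf c$ lists the indices of the pairs joining $W_1$ to $W_2$, and pairs inside one segment have been summed. Let $l_1$ and $l_2$ be the numbers of letters in $W_1$ and $W_2$, so that $l_1+l_2=2l-2$.

Define matrices $\Omega_1$ and $\Omega_2$ by
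\[
(\Omega_1)_{(a,b'),(\mathbf c,e)}=W_1(a,\mathbf c)_{b'e},\qquad
(\Omega_2)_{(\mathbf c,e),(b,a')}=W_2(a',\mathbf c)_{eb},
\]
with zero entries when $a>k$ or $a'>k$. Put $\Omega=\Omega_1\Omega_2$. Then
\begin{equation}\label{eq:pairing}
m\,w(\pi)=\eps^{-1}\tr(\Gamma\,\Omega^{\mathsf T}).
\end{equation}

The number $\|\Omega_1\|_2^2=\sum_{a,\mathbf c}\tr\bigl(W_1(a,\mathbf c)W_1(a,\mathbf c)^*\bigr)$ is the trace of a paired word with $l_1$ pairs. In the same way $\|\Omega_2\|_2^2$ and $\|\Omega\|_2^2$ are traces of paired words with $l_2$ and $2l-2$ pairs. Lemma~\ref{lem:word} gives
\[
\|\Omega\|_1\leq\|\Omega_1\|_2\|\Omega_2\|_2\leq m\,\eps^{1-l}\qquad\text{and}\qquad\|\Omega\|_2\leq\sqrt m\,\eps^{1-l}.
\]
Hence $\|\Omega\|_{4/3}\leq\|\Omega\|_1^{1/2}\|\Omega\|_2^{1/2}\leq m^{3/4}\eps^{1-l}$. From \eqref{eq:pairing}, H\"older's inequality and Lemma~\ref{lem:gamma} we conclude that
\[
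|w(\pi)|\leq\frac{1}{m\eps}\|\Gamma\|_4\|\Omega\|_{4/3}\leq2^{1/4}\eps^{-l}\sqrt\lambda.\qedhere
\]
\end{proof}

\subsection{Restrictions to arbitrary subspaces}

We use two standard facts whose proofs are recalled in Appendix~\ref{app}.

\begin{proposition}\label{prop:all_subspaces}
Let $d$ be a positive integer. Every subspace $A'\subseteq\CC^m$ of dimension at least $m/d$ satisfies
\[
\br(T|_{A'})\geq\Bigl(2-\frac{2}{d+1}-(5d)^{4d}\sqrt\lambda\Bigr)m.
\]
\end{proposition}
\begin{proof}
Let $k=\dim A'$, so that $\eps\geq1/d$. A unitary change of basis in the first factor keeps $T$ balanced and does not change $\lambda$. We may therefore assume that $A'$ is spanned by the first $k$ basis vectors. Give $\Lambda$ the Hermitian product in which the monomials are orthonormal, and let
\[
\Xi=\sqrt2\sum_{a=1}^k\theta_a\otimes Y_a.
\]
This is a nonzero multiple of the Koszul flattening of $T|_{A'}$. By Lemma~\ref{lem:wick},
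\[
\mu_l:=\frac{1}{2^km}\tr\bigl((\Xi^*\Xi)^l\bigr)=\sum_{\pi\in\mathcal P_l}\operatorname{sgn}(\pi)\,w(\pi),
\]
where the sign is $1$ for noncrossing $\pi$. Every noncrossing pairing of $\{1,\dots,2l\}$ belongs to $\mathcal P_l$, and their number is the Catalan number $\mathrm{Cat}_l$. By Lemma~\ref{lem:pairings}, for $l\leq2d$ we have
\[
|\mu_l-\mathrm{Cat}_l|\leq(2d)!\cdot4d\cdot d^{2d}\sqrt\lambda\leq4d\,(4d^4)^d\sqrt\lambda.
\]
Lemma~\ref{lem:kernel}, applied to $\Xi^*\Xi$, shows that
\[
\frac{\rk\Xi}{2^km}\geq1-\frac1{d+1}-4d\,(64d^4)^d\sqrt\lambda.
\]
We have $\br(T|_{A'})\geq\rk\Xi/2^{k-1}$ by Lemma~\ref{lem:koszul}. It remains to note that $8d\,(64d^4)^d\leq(512d^4)^d\leq(5d)^{4d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
The slices of $T$ are orthonormal, so $T$ is concise in the first factor. Apply Proposition~\ref{prop:substitution} with the trivial group and with codimension $m-\lceil m/d\rceil\geq m-m/d-1$. Then apply Proposition~\ref{prop:all_subspaces} to the resulting subspace.
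\end{proof}

\section{A cubic defined by Legendre symbols}

If $x+y+z=0$, then $x^2+xy+y^2=\frac12(x^2+y^2+z^2)$. Hence $\sigma(x,y)$ is a symmetric function of the triple $(x,y,z)$. Up to a scalar, the symmetric trilinear form of $F_p$ is therefore the tensor $T$ with slices
\[
(T_x)_{zy}=\begin{cases}p^{-1/2}\sigma(x,y)&\text{if }x+y+z=0,\\0&\text{otherwise,}\end{cases}
\]
where $x,y,z\in\FF_p$.

We use Weil's bound \cite[Thm.~5.41]{LN97}: if a monic polynomial $g\in\FF_p[x]$ of positive degree is not a square, then $|\sum_x\chi(g(x))|\leq(\deg g-1)\sqrt p$.

\begin{lemma}\label{lem:weil}
The tensor $T$ is balanced and $\lambda(T)\leq4p^{-1/4}$.
\end{lemma}
\begin{proof}
The matrices $\sqrt p\,T_x$ are signed permutation matrices with disjoint supports, so $T$ is balanced. They are real and symmetric, so $\Phi=\Phi'$.

The entry $(T_x^*T_{x'})_{yy'}$ vanishes unless $x'=x+h$ and $y'=y-h$ for some $h\in\FF_p$. Thus $\Phi$ is an orthogonal direct sum of the $p\times p$ matrices $\Phi_h$ given by
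\[
(\Phi_h)_{yx}=\tfrac1p\,\sigma(x,y)\,\sigma(x+h,y-h).
\]
All entries of $\Phi_0$ equal $1/p$, so $\Phi$ annihilates traceless diagonal matrices. It remains to bound $\|\Phi_h\|$ for $h\neq0$.

Let $N(x,y)=x^2+xy+y^2$. For distinct nonzero $y,y'$ consider
\[
g(x)=N(x,y)\,N(x+h,y-h)\,N(x,y')\,N(x+h,y'-h).
\]
Let $\zeta\in\FF_{p^2}$ be a primitive cube root of unity. Since $p\equiv2\pmod3$, the elements $1,\zeta$ are independent over $\FF_p$. The eight roots of $g$ are
\[
\zeta y,\qquad-y-\zeta y,\qquad-h+\zeta(y-h),\qquad-y-\zeta(y-h)
\]
and the same four expressions with $y'$ in place of $y$. Only $\zeta y$ and $\zeta y'$ lie in $\FF_p\zeta$, and they are distinct. Thus $g$ has a simple root and is not a square.

The product of the four corresponding values of $\sigma$ equals $\chi(g(x))$ for all but at most four $x$. By Weil's bound, the rows $y$ and $y'$ of $\Phi_h$ have scalar product of absolute value at most $(7\sqrt p+4)/p^2$. Each row has squared length $1/p$. We bound the Gram matrix of the rows with $y\neq0$ by its largest absolute row sum, and we treat the row $y=0$ separately. This gives
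\[
\|\Phi_h\|^2\leq\frac1p+\frac{7\sqrt p+4}{p}+\frac1p\leq\frac{13}{\sqrt p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:legendre}]
Let $p$ be large and $d=\lfloor\log p/(40\log\log p)\rfloor$. Then $5d\leq\log p$, so $(5d)^{4d}\leq p^{1/10}$. By Lemma~\ref{lem:weil} we have $\sqrt{\lambda(T)}\leq2p^{-1/8}$. Theorem~\ref{thm:spectral} gives
\[
\br(F_p)\geq\bigl(3-3/d-2p^{-1/40}\bigr)p-1.\qedhere
\]
\end{proof}

We finish with a consequence for finite schemes. For a cubic $F$ in $m$ variables let $Z_F\subseteq\mathbb A^m$ be the scheme defined by its apolar ideal $\Ann(F)$. It has length at most $2m+2$. For our cubics this scheme cannot be made smoothable without enlarging it by a constant factor.

\begin{corollary}
Every smoothable finite subscheme of $\mathbb A^m$ containing $Z_F$ has length at least $(\frac{17}{8}-o(1))m$ if $F=\tr(X^3)$, and at least $(3-o(1))m$ if $F=F_p$.
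\end{corollary}
\begin{proof}
Let $Z\supseteq Z_F$ have length $r$ and be the special fibre of a flat family of subschemes of $\mathbb A^m$ over a smooth curve, with reduced general fibre. The functional $g\mapsto(g(\partial)F)(0)$ vanishes on $\Ann(F)$, so it is a functional on the coordinate ring of $Z$. The coordinate rings of the fibres form a vector bundle, so the functional extends to nearby fibres. On a reduced fibre it is a combination of $r$ evaluations. Restricting to forms $g$ of degree three, we see that $F$ is a limit of sums of $r$ cubes. Now apply Theorems~\ref{thm:mm} and~\ref{thm:legendre}.
\end{proof}

\appendix
\section{Two facts about moments}\label{app}

\subsection{Traces on the exterior algebra}

The following is the fermionic Wick formula. Let $\tau=2^{-k}\tr$ be the normalized trace on $\operatorname{End}(\Lambda)$ and put $\gamma_a=\sqrt2\,\theta_a$.

\begin{lemma}\label{lem:wick}
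There are signs $\operatorname{sgn}(\pi)$ for $\pi\in\mathcal P_l$, equal to $1$ when $\pi$ is noncrossing, such that for all indices $a_1,\dots,a_{2l}$
\[
\tau(\gamma_{a_1}^*\gamma_{a_2}\cdots\gamma_{a_{2l-1}}^*\gamma_{a_{2l}})=\sum_{\pi\in\mathcal P_l}\operatorname{sgn}(\pi)\prod_{\{i,j\}\in\pi}\delta_{a_ia_j}.
\]
\end{lemma}
\begin{proof}
Let each of $\psi_1,\dots,\psi_{2l}$ be one of the operators $\gamma_a,\gamma_a^*$. Then $\kappa_{ij}=\frac12(\psi_i\psi_j+\psi_j\psi_i)$ equals $1$ if $\{\psi_i,\psi_j\}=\{\gamma_a,\gamma_a^*\}$ for some $a$, and equals $0$ otherwise. Moving $\psi_1$ to the right end and using cyclicity of the trace gives
\[
\tau(\psi_1\cdots\psi_{2l})=\sum_{j=2}^{2l}(-1)^j\kappa_{1j}\,\tau(\psi_2\cdots\psi_{j-1}\psi_{j+1}\cdots\psi_{2l}).
\]
Iterating proves the formula. In a noncrossing pairing the partner of the first position is even, and removing this pair leaves a noncrossing pairing. Hence its sign is $1$.
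\end{proof}

\subsection{Bounding a kernel by moments}

\begin{lemma}\label{lem:kernel}
Let $H$ be a Hermitian $N\times N$ matrix with $|\frac1N\tr H^l-\mathrm{Cat}_l|\leq\eta$ for $0\leq l\leq2d$. Then
\[
\frac{\dim\ker H}{N}\leq\frac1{d+1}+16^d\eta.
\]
\end{lemma}
\begin{proof}
For a polynomial $f$ put $\mathcal E(f)=\frac2\pi\int_0^\pi f(4\cos^2\varphi)\sin^2\varphi\,d\varphi$. Then $\mathcal E(x^l)=\mathrm{Cat}_l$. Define $P_0=1$, $P_1=x-1$ and $P_{j+1}=(x-2)P_j-P_{j-1}$, so that
\[
P_j(4\cos^2\varphi)=\frac{\sin((2j+1)\varphi)}{\sin\varphi}.
\]
It follows that $\mathcal E(P_iP_j)=\delta_{ij}$ and $P_j(0)=(-1)^j$. By induction, the absolute values of the coefficients of $P_j$ add up to at most $4^j$.

Let $f=\frac1{d+1}\sum_{j=0}^d(-1)^jP_j$. Then $f(0)=1$ and $\mathcal E(f^2)=\frac1{d+1}$, and the absolute values of the coefficients of $f^2$ add up to at most $16^d$. Therefore
\[
\frac{\dim\ker H}{N}\leq\frac1N\tr f(H)^2\leq\mathcal E(f^2)+16^d\eta.\qedhere
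\]
\end{proof}

\end{document}
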